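\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\title{Planar Bichromatic Spanning Paths and Cycles are NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a set $P$ of red and blue points in the plane, a \emph{planar bichromatic spanning path} is a path through all the points of $P$ whose edges are non-crossing segments, each with one red and one blue endpoint.
In 1990, Akiyama and Urrutia showed how to decide in quadratic time whether a set in convex position has such a path. For sets in general position, the complexity of the problem has remained open.
We prove that it is NP-complete, and that the same holds for spanning cycles.
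It follows that minimizing the maximum degree of a planar bichromatic spanning tree is NP-hard. It also follows that the bottleneck problem, which has a constant-factor approximation for trees, has no approximation of any ratio for paths or cycles, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in the plane, half of them red and half of them blue, with no three on a line. A straight-line graph on $P$ is \emph{bichromatic} if every edge has endpoints of both colors, and \emph{planar} if no two edges cross. The set $P$ always has a planar bichromatic spanning tree, and short trees of this kind can be found efficiently. For the total length, Borgelt et al.~\cite{Borgelt09} proved NP-hardness and gave an $O(\sqrt n)$-approximation, which Akitaya et al.~\cite{Akitaya24} improved to $O(\log n)$. For the bottleneck, i.e., the length of the longest edge, Abu-Affash et al.~\cite{AbuAffash20} proved NP-hardness and gave an $8\sqrt2$-approximation.

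Kaneko~\cite{Kaneko00} showed that there is always a planar bichromatic spanning tree of maximum degree at most three. Degree two is not always possible. Deciding whether it is possible, that is, whether $P$ has a planar bichromatic spanning path, is the \emph{simple alternating path problem} of Akiyama and Urrutia~\cite{Akiyama90}, who solved it in $O(n^2)$ time for points in convex position.

Such paths and cycles are a main topic in the geometry of red and blue points; see the surveys~\cite{Kaneko03,Kano21}. Abellanas et al.~\cite{Abellanas99} proved that a path exists if a line separates the colors, and further sufficient conditions are given in~\cite{Cibulka11,Soukup24,Soukup26}. Cycles with few crossings are studied in~\cite{Claverol18,KanekoKY00}. Ricci et al.~\cite{Ricci25} showed that the existence of a planar bichromatic spanning cycle can be decided efficiently when few points lie inside the convex hull.

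The hardness results that we know of all use input beyond the colored points. The input includes a tree to be embedded~\cite{Frati12}, edges that the cycle must contain~\cite{Ricci25}, a list of admissible points for each vertex~\cite{Depian26}, or a graph of permitted edges~\cite{Tuggle26}. In the last of these papers, Tuggle and Snoeyink mention the complete bipartite case as unresolved. The difficulty is that every red point may be joined to every blue point, and there are no lengths with which to keep gadgets apart.

\vspace{0.2cm}
\noindent
\textbf{Our results.}
In Section~\ref{sec:cycles}, we show that deciding whether $P$ has a planar bichromatic spanning cycle is NP-complete. The convex hull forces two initial edges. A red point placed just behind the end of a forced edge sees only part of the plane, and if that part contains only two available blue points, then two more edges are forced. We use this chain reaction to draw an arbitrary plane Eulerian graph, leaving one binary choice at each vertex.
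In Section~\ref{sec:paths}, we prove the same for spanning paths, and we derive the consequences for bottleneck and minimum-degree problems.
Our points have rational coordinates with polynomially many bits. We do not prove hardness for points on a grid of polynomial size.

\section{Hardness Proof for Cycles} \label{sec:cycles}

\begin{theorem} \label{thm:cycle}
It is NP-complete to decide whether a set of equally many red and blue points in general position has a planar bichromatic spanning cycle.
\end{theorem}

Membership in NP is clear. We reduce from the A-trail problem. Let $G$ be a connected simple plane graph in which all degrees are even. At a vertex whose edges are $e_1,\dots,e_{2k}$ in cyclic order, the two \emph{pairings} are
\[
\{e_1,e_2\},\{e_3,e_4\},\dots,\{e_{2k-1},e_{2k}\}
\qquad\text{and}\qquad
\{e_2,e_3\},\{e_4,e_5\},\dots,\{e_{2k},e_1\}.
\]
They coincide if $k=1$. A choice $\pi$ of one pairing at each vertex partitions the edges of $G$ into closed trails. If there is only one trail, then it is called an \emph{A-trail}. Deciding whether a given such graph $G$ has an A-trail is NP-complete, by Bent and Manber~\cite{Bent87} and Andersen and Fleischner~\cite{Andersen95}.

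The construction has two stages. In Stage~1, we translate $G$ into a sequence of instructions for joining blue points. In Stage~2, we give coordinates to the blue points and add red points that enforce the instructions.

\subsection*{Stage~1}

\paragraph*{Stage~1.1}
We first describe $G$ by operations on a list, whose items are called \emph{ends}. An \emph{insertion} adds two consecutive ends, and a \emph{removal} deletes an even number of consecutive ends.

Draw $G$ with straight edges, preserving its embedding~\cite{deFraysseix90}, so that the vertices have distinct heights. Sweep the drawing downwards. The list holds one end for each edge that meets the sweep line, from left to right. Suppose that we reach a vertex with upper edges $e_1,\dots,e_\alpha$ and lower edges $g_1,\dots,g_\beta$, both from left to right. By $\beta$ nested insertions at the position of the vertex, we obtain the consecutive ends
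\[
e_1,\dots,e_\alpha,\ g_\beta,\dots,g_1,\ g_1,\dots,g_\beta ,
\]
and then we remove the first $\alpha+\beta$ of them. Thus, there is one insertion for each edge and one removal for each vertex, and a removal deletes the ends at its vertex in cyclic order.

We now cut one edge open. Put an extra end $z_0$ at the front of the list, and keep it there until the last operation. This operation would remove all the other ends, say $e_1,\dots,e_{2k}$. Instead, remove $z_0,e_1,\dots,e_{2k-1}$, so that $z_0$ takes the place of $e_{2k}$ in the cyclic order. One end is left over.

\paragraph*{Stage~1.2}
From now on, ends are blue points. A \emph{shot} is a pair $(p,X)$, where $p$ is the \emph{pivot} and $X$ is a set of blue points, the \emph{targets}. The pivot is either a blue point or a fixed location $o$. A shot will be realized by $|X|/2$ red points near $p$, each joined to two targets.

Each operation is carried out in one \emph{round}. Let $x_1,\dots,x_i$ be the ends that precede the position of the operation. Notice that $i\ge1$, except in the last round, where $i=0$. For a removal, let $t=i$. For an insertion, let $t=i+2$, create a blue point $u$, and set $x_{i+1}=x_{i+2}=u$. In both cases, create blue points $a_1,x'_1,\dots,a_t,x'_t$ and set $a_0=o$. The shots of the round are, in this order,
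\[
(a_{j-1},\{x_j,a_j\}),\quad (a_{j-1},\{a_j,x'_j\}) \qquad\text{for } j=1,\dots,t.
\]
A removal round has one more shot $(a_t,X)$, where $X$ is the set of removed ends. In the list, $x_1,\dots,x_i$ are replaced by $x'_1,\dots,x'_t$. In particular, the two inserted ends are $x'_{i+1}$ and $x'_{i+2}$.

We reserve the name $z_0$ for the initial end, and we denote by $z_1$ the end that remains after the last round. Each of these two points is a target of one shot. Every other blue point is a target of exactly two shots.

\paragraph*{Stage~1.3}
We define a horizontal and a vertical order on $o$ and the blue points. Initially, $o$ is to the left of $z_0$ and higher than $z_0$. The points of each round are added as follows.
\begin{itemize}
\item Horizontally, they are put between $o$ and all the older blue points, in the left-to-right order $x'_1,a_1,\dots,x'_t,a_t$, followed by $u$ in an insertion round.
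\item Vertically, for $j\le i$, the points $a_j,x'_j$ are put immediately below $x_j$. In an insertion round, $u,a_{i+1},x'_{i+1},a_{i+2},x'_{i+2}$ are then put immediately below $x'_i$. Both sequences are listed from top to bottom.
\end{itemize}
Hence, the heights always decrease along the list, and every point created in the future is lower than the current first end.

A blue point is \emph{closed} at a shot $\sigma$ if it is a target of two earlier shots, or if it is $z_0$ and $\sigma$ is not the first shot. All other blue points, including those of later rounds, are \emph{open} at $\sigma$. If $p=a_j$ with $j\ge1$, then we write $p^-=a_{j-1}$. This point is to the left of $p$ and higher than $p$.

\begin{claim} \label{claim:orders}
Every shot $\sigma=(p,X)$ has the following properties.
\begin{enumerate}
\item All targets are to the right of $p$, and the lowest target is lower than $p$.
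\item No target of a later shot with pivot $p$ is higher than a point of $X$.
\item Every open point to the right of $p$ that is not in $X$ is lower than all of $X$. The only exception is $u$ at the shot $(a_i,\{a_{i+1},x'_{i+1}\})$ of an insertion round.
\item If $p\ne o$, then every open point horizontally between $p^-$ and $p$ is lower than $p$.
\item Let $\sigma'=(p',X')$ be a shot with $p'$ to the right of $p$, and let $w\in X$ be to the right of $p'$. Then, $w$ is not strictly between two points of $X'\cup\{p'\}$ in the vertical order.
\end{enumerate}
Properties (2) and (5) remain true if $(o,\{z_1\})$ is appended to the last round as an extra shot.
\end{claim}

\begin{proof}
Property (1) is immediate, and so is (2) within a round. Only the pivot $o$ is used in several rounds. Its lowest target in one round is $x'_1$, which is its highest target in the next round, and $z_1$ is lower than the ends removed last. This proves (2).

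For (3), let $p=a_j$. The points of later rounds are to the left of $p$ if $j\ge1$, and they are lower than $x'_1$, hence lower than $X$, if $j=0$. The other open points to the right of $p$ belong to the sequence $x_{j+1},a_{j+1},x'_{j+1},\dots,x_t,a_t,x'_t$, followed by the old ends after the first $i$. If $u$ is listed only at its first occurrence, then the heights decrease along this sequence. The first shot with pivot $p$ targets a prefix of the sequence. At the second shot, $x_{j+1}$ is closed, except in the stated case, and the targets are the next two points.

For (4), the points between $a_{j-1}$ and $a_j$ are $x'_j$ and, if $j=1$, the points of later rounds. All of them are lower than $a_j$.

For (5), write $p'=a_j$, with $j\ge1$, in the notation of the round of $\sigma'$. There are two cases.

\noindent\textbf{Case~1:} $\sigma$ precedes $\sigma'$. If they are in the same round, then $w=x_l$ for some $l\le j$. Otherwise $p=o$, and by (2), $w$ is at least as high as $x_1$. Either way, $w$ is at least as high as $x_j$, while no point of $X'\cup\{p'\}$ is higher than $x_j$.

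\noindent\textbf{Case~2:} $\sigma$ follows $\sigma'$. Then $\sigma$ is in a later round. Since $w$ is to the right of $p'$, it already exists when the round of $\sigma'$ ends, and so it is in the list at that time. It is either $x'_l$ for some $l>j$, or an old end that follows all the ends involved in that round. Hence, it is not higher than any point of $X'\cup\{p'\}$.
\end{proof}

\subsection*{Stage~2}

\paragraph*{Stage~2.1}
We place the blue points on a grid that is stretched exponentially in one direction, as in Bukh et al.~\cite{Bukh11}. Let $N\ge 9$ be the number of elements in the two orders, and let $K=4N+1$. Let $h(w),\rho(w)\in\{1,\dots,N\}$ be the ranks of $w$ from the bottom and from the right, respectively. We place each $w\neq z_0$ at $(-K^{\rho(w)},h(w))$ and call it a \emph{grid point}. The grid point $o$ is only a location and does not belong to $P$.

Since $N/(K-1)=1/4$, the following holds for grid points $p$ and $w$ with $p$ to the left of $w$:
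\begin{equation} \label{eq:grid}
\text{the line $pw$ meets the $y$-axis at a height within $1/4$ of $h(w)$.} \tag{$*$}
\end{equation}
In particular, if $w$ and $w'$ are both to the right of $p$, then $w'$ lies above the line $pw$ if it is higher than $w$, and below this line if it is lower than $w$.

\begin{lemma} \label{lemma:skeleton}
Let $(p,X)$ and $(p',X')$ be shots with $p\ne p'$, where the extra shot $(o,\{z_1\})$ is allowed. For grid points $w\in X$ and $w'\in X'$, the segments $pw$ and $p'w'$ meet at most in a common endpoint.
\end{lemma}

\begin{proof}
Assume that $p$ is to the left of $p'$. If $w$ is not to the right of $p'$, then the segments can meet only in $w=p'$. Otherwise, by property (5) and \eqref{eq:grid}, the point $p'$ lies strictly on one side of the line $pw$, and $w'$ either lies on the same side or equals $w$.
\end{proof}

\paragraph*{Stage~2.2}
The remaining points depend on a parameter $\eps>0$. All statements below are for sufficiently small $\eps$. Limits and asymptotic notation in $\eps$ refer to $\eps\to0$ with $G$ fixed.

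Number the shots $1,\dots,S$, not counting the extra shot. Let $\sigma=(p,X)$ be shot number $s$, let $|X|=2k$, and set
\[
\tau=\min_{w\in X}h(w)-\tfrac12, \qquad v=(0,\tau)-p .
\]
Let $L_\sigma$ be the line through $p$ with direction $v$. We add $k$ red points, called the \emph{shooters} of $\sigma$:
\[
c_0=p-\eps^s v, \qquad
c_l=c_0+\eps^{s+1}\bigl(v+(0,1)\bigr)-(0,\,l\eps^{s+2}) \quad (1\le l\le k-1).
\]
The shooters lie on or above $L_\sigma$, at distance $\Theta(\eps^s)$ to the left of $p$. By \eqref{eq:grid}, every target $w\ne z_0$ lies strictly above $L_\sigma$. Hence, a segment from a shooter to $w$ passes above $p$ at distance $\Theta(\eps^s)$. Moreover, if $p\ne o$, then $\tau<h(p)-1$, and \eqref{eq:grid} shows that $L_\sigma$ is above the line $p^-p$ to the left of $p$, and below it to the right of $p$.

\begin{lemma} \label{lemma:same pivot}
Let $c$ be a shooter of shot number $s$, let $p$ be its pivot, and let $w\ne z_0$ be one of its targets. Let $c'$ be a point at distance $O(\eps^{s+1})$ from $p$, and let $w'\ne w$ be a grid point to the right of $p$. Then, $cw$ and $c'w'$ cross if $w'$ is higher than $w$, and they are disjoint otherwise.
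\end{lemma}

\begin{proof}
The segment $cw$ passes above $c'$. The two segments converge to $pw$ and $pw'$. So, from distance $1$ to the right of $p$ onwards, they are disjoint, and by \eqref{eq:grid} the upper one is the one with the higher blue endpoint. They cross exactly when their vertical order changes.
\end{proof}

\begin{lemma} \label{lemma:switch}
Let $w_1,\dots,w_{2k}$ be the targets of a shot, from top to bottom. The ways to join each shooter to two targets, using every target once and creating no crossing, are exactly the following:
\begin{enumerate}
\item[(a)] $c_0$ is joined to $w_1,w_2$, and $c_l$ to $w_{2l+1},w_{2l+2}$ for $l\ge1$;
\item[(b)] $c_0$ is joined to $w_1,w_{2k}$, and $c_l$ to $w_{2l},w_{2l+1}$ for $l\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is trivial for $k=1$. For $k\ge2$, the points $c_1,\dots,c_{k-1}$ lie from top to bottom on a vertical line $V$ to the right of $c_0$. As in the previous proof, two edges with different shooters and targets are disjoint if the one that is higher on $V$ has the higher target, and they cross otherwise.

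By \eqref{eq:grid}, the slope of $v+(0,1)$ is strictly between the slopes of $pw_{2k}$ and $pw_{2k-1}$. Therefore, $c_0w_j$ passes above all of $c_1,\dots,c_{k-1}$ if $j<2k$, and below all of them if $j=2k$. So the edges are non-crossing exactly when $c_1,\dots,c_{k-1}$ receive their targets in top-to-bottom order, and every target of $c_0$ other than $w_{2k}$ is higher than all of those targets. This leaves (a) and (b).
\end{proof}

For a removal, (a) and (b) are the two pairings at the corresponding vertex of $G$. Given a choice $\pi$ of pairings, let $H_\pi$ be the graph that joins the shooters of every shot to its targets in the corresponding way.

\begin{lemma} \label{lemma:trails}
The graph $H_\pi$ consists of a path from $z_0$ to $z_1$ and possibly some cycles. It has no cycle if and only if $\pi$ defines an A-trail.
\end{lemma}

\begin{proof}
In each round, the two shots with target $a_j$ join $x_j$ to $x'_j$ by a path through $a_j$. In particular, two inserted ends are joined by a path through $u$. Thus, each edge of $G$ is represented by a path, which is extended from round to round until its ends are removed. The removal shots join these paths according to $\pi$. So every closed trail becomes a cycle, except for the trail through the edge that was cut open, which becomes a path from $z_0$ to $z_1$.
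\end{proof}

\paragraph*{Stage~2.3}
Finally, we add the points that start the forcing. Let $C$ be the number of shooters, $W=C+3$, $\delta=\eps^{S+2}$, and $q=o-(0,N)$. We place $z_0$ and further points as follows, where $j=1,\dots,W$:
\begin{align*}
\text{red:}\quad & f_1=o+(-2,-1), && f_2=o+(-2,-2), && r_j=o+(j\delta,-j\delta);\\
\text{blue:}\quad & z_0=o+(-\eps^{S+1},-1), && b=o+(-1,-2), && q_j=q+(j\delta,j^2\delta^2).
\end{align*}
This completes the set $P$. Counting targets shows that Stage~1 has $C+1$ blue points, so $P$ has $C+W+2$ points of each color.

The points $f_1,f_2$ are the leftmost points of $P$. The points $q_j$ lie on a nearly horizontal convex arc and converge to $q$, which has height $0$. The limit of every other point has height at least $1$ and lies strictly above the line $f_1q$. Therefore,
\begin{equation} \label{eq:hull}
\parbox{0.85\textwidth}{$f_1,f_2,q_1,\dots,q_W$ are consecutive vertices of the convex hull of $P$, and their own convex hull contains no other point of $P$.} \tag{$**$}
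\end{equation}
In particular, no segment $f_1q_j$ is an edge of the convex hull of $P$.

\subsubsection*{Correctness Proof}

\begin{lemma} \label{lemma:complete}
If $G$ has an A-trail, then $P$ has a planar bichromatic spanning cycle.
\end{lemma}

\begin{proof}
Let $\pi$ define an A-trail. By Lemma~\ref{lemma:trails}, we obtain a bichromatic spanning cycle by adding to $H_\pi$ the path
\[
z_1,\ r_W,\ q_W,\ r_{W-1},\ q_{W-1},\ \dots,\ r_1,\ q_1,\ f_2,\ b,\ f_1,\ z_0 .
\]
Let $c$ be the shooter of the first shot. The \emph{main edges} are the edges of $H_\pi$ other than $cz_0$, together with $r_Wz_1$, which we assign to the extra shot $(o,\{z_1\})$. Each main edge converges to the segment from its pivot to its target. Consider two main edges with no common endpoint.

\noindent\textbf{Case~1:} They have the same pivot. If they belong to the same shot, then they are disjoint by Lemma~\ref{lemma:switch}. Otherwise, they are disjoint by property (2) and Lemma~\ref{lemma:same pivot}.

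\noindent\textbf{Case~2:} They have different pivots. By Lemma~\ref{lemma:skeleton}, their limits are disjoint, unless one edge ends at the pivot $p$ of the shot $\sigma$ of the other. In that case, the first edge starts near $p^-$, so it lies strictly below $L_\sigma$ except at $p$. The second lies on or above $L_\sigma$ and avoids $p$. So they are disjoint.

For the remaining edges, take $o$ as the origin. The edges between the points $r_j$ and $q_j$ are vertical or lie in separate vertical strips. The edge $q_1f_2$ is a hull edge, and $f_2,b,f_1,z_0$ is a planar path in the region $x<0$, $y\le-1$. Hence, the path from $r_W$ to $z_0$ is planar. It lies in the region $x\le W\delta$, $y<0$, which $r_Wz_1$ meets only in $r_W$. The other main edges avoid the larger region
\[
U=\{(x,y): x\le\eps^{S+1},\ y\le0\}.
\]
Indeed, those with pivot $o$ have negative slope and pass above $o$ at distance $\Omega(\eps^S)$, and the others lie far to the right.

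It remains to consider $cz_0$. Apart from $z_0$, it lies in the region $x<0$, $y>-1$, so it meets the added path only in $z_0$. Its part with $y\le0$ lies in $U$. On its part with $y>0$, we have $x=-\Theta(\eps)$, whereas $x\ge-O(\eps^2)$ on every main edge that is not incident to $c$. Thus, the cycle is planar.
\end{proof}

We state the converse in a form that also applies in Section~\ref{sec:paths}.

\begin{lemma} \label{lemma:forcing}
Let $H$ be a planar bichromatic graph of maximum degree two on $P$, or on $P$ together with further points $q_j=q+(j\delta,j^2\delta^2)$, $j>W$, of either color. Assume that
\begin{enumerate}
\item[(i)] $f_1$ and all the shooters have degree two,
\item[(ii)] $H$ has an edge of the form $q_jr_l$, and
\item[(iii)] $H$ has no edge of the form $f_1q_j$.
\end{enumerate}
Then, $H$ contains $H_\pi$ for some choice $\pi$ of pairings.
\end{lemma}

\begin{proof}
The edge in (ii) converges to the segment $qo$, so it crosses every segment from $f_1$ to a blue grid point. By (i) and (iii), the neighbors of $f_1$ are $b$ and $z_0$.

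We prove by induction on $s$ that the shooters of shot number $s$ are adjacent only to its targets, and that each target is adjacent to exactly one of them. The lemma then follows from Lemma~\ref{lemma:switch}. Let $\sigma=(p,X)$ be this shot, let $v$ be as in Stage~2.2, and let $c$ be a shooter of $\sigma$. By induction, and because $f_1z_0\in H$, every closed point already has two neighbors other than $c$.

We first find an edge $e$ of $H$ that blocks the view from $c$. If $p\ne o$, then, by induction, $H$ has an edge $e$ that joins $p$ to a shooter near $p^-$. If $p=o$, then let $e$ be the edge in (ii), and set $p^-=q$. Define the \emph{shadow} of $\sigma$ as the open cone
\[
\{\,p+\lambda v+\mu(p^--p) : \lambda,\mu>0\,\}.
\]
We claim that $cw$ crosses $e$ whenever the limit $\bar w$ of $w$ lies in the shadow. To see this, move $p$ to the origin and scale the plane by $\eps^{-s}$. Then, $e$ converges to the ray from the origin in direction $p^--p$, and $cw$ converges to the ray from $-v$ in direction $\bar w-p=\lambda v+\mu(p^--p)$. These rays cross transversally at $(\mu/\lambda)(p^--p)$, which is interior to both. This proves the claim. Next, we exclude the remaining blue points outside $X$ as neighbors of $c$.

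\noindent\textbf{Case~1:} $p=o$. The shadow consists of the points to the right of $o$ and below $L_\sigma$. By property (3) and \eqref{eq:grid}, it contains every open point outside $X$. A segment from $c$ to $b$ or to a point $q_j$ meets the horizontal line through $f_1$ to the right of $f_1$, at a horizontal distance $\Omega(\eps^s)$ to the left of $o$. Hence, it crosses the edge $f_1z_0$.

\noindent\textbf{Case~2:} $p\ne o$. The shadow consists of the points below both $L_\sigma$ and the line $p^-p$. To the right of $p$, the lower of these lines is $L_\sigma$. So the shadow contains the open points outside $X$ that are to the right of $p$, apart from the exception $u$ in property (3). In the exceptional case, the previous shot has the same pivot and gives an edge to $a_{i+1}$. Since $u$ is higher than $a_{i+1}$, this edge crosses $cu$ by Lemma~\ref{lemma:same pivot}.

To the left of $p$, the lower line is $p^-p$. An open point between $p^-$ and $p$ is below this line, by property (4) and \eqref{eq:grid}. If $w$ is any grid point to the left of $p^-$, then $p$ is below the line $wp^-$ by \eqref{eq:grid}, which means that $w$ is below the line $p^-p$. In particular, $o$ is on or below the line $p^-p$. Since this line has negative slope, $b$ and $q$ are strictly below it. So $b$, $q$, and all the open points to the left of $p$ lie in the shadow.

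In both cases, the two neighbors of $c$ belong to $X$. If $|X|=2$, then we are done. Otherwise, $X$ is a set of removed ends, each of which already has an edge from an earlier shot. The shooters have $|X|$ edges in total, so each target receives exactly one of them.
\end{proof}

A \emph{chord} of a graph on a point set is an edge joining two non-consecutive vertices of the convex hull. There are points on both sides of a chord, and every segment between the two sides crosses it.

\begin{lemma} \label{lemma:sound}
If $P$ has a planar bichromatic spanning cycle $H$, then $G$ has an A-trail.
\end{lemma}

\begin{proof}
Deleting two adjacent vertices leaves $H$ connected, so $H$ has no chord. By \eqref{eq:hull}, condition (iii) of Lemma~\ref{lemma:forcing} holds, and (i) is clear. The points $q_j$ have $2W=2C+6$ edges, at most $2C+4$ of which end at $f_1$, $f_2$, or a shooter. This gives (ii). Hence, $H$ contains some $H_\pi$. As a proper subgraph of a cycle, $H_\pi$ has no cycle, and Lemma~\ref{lemma:trails} applies.
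\end{proof}

\begin{lemma} \label{lemma:polynomial}
A set in general position for which Lemmas~\ref{lemma:complete} and~\ref{lemma:sound} hold can be computed from $G$ in polynomial time.
\end{lemma}

\begin{proof}
If $G$ has $m$ edges, then there are $O(m)$ rounds with $O(m)$ points each, so $|P|=O(m^2)$. Every coordinate is a polynomial in $\eps$ of degree $O(S)$, whose coefficients are multiples of $1/2$ with polynomially many bits. The properties that we used depend only on the signs of coordinate differences and of orientation determinants. By Cauchy's root bound, all these signs are constant for $0<\eps\le2^{-T}$, where $T$ is polynomial in $m$. Fix $\eps=2^{-T}$.

The geometric facts needed in the two lemmas are \eqref{eq:hull}, that certain segments cross transversally in their interiors, and that certain segments are disjoint. They all survive a sufficiently small perturbation. Move the $j$th point of $P$ by $\eps'(j,j^2)$. Every orientation determinant becomes a quadratic polynomial in $\eps'$ with a nonzero leading coefficient. So, by the same bound, some $\eps'>0$ with polynomially many bits preserves these facts and yields general position.
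\end{proof}

Lemmas~\ref{lemma:complete}, \ref{lemma:sound}, and~\ref{lemma:polynomial} prove Theorem~\ref{thm:cycle}.

\section{Hardness Proof for Paths} \label{sec:paths}

A spanning path may have chords, and one of its red points has degree one. Either of these could stop the forcing. We therefore add points that trap both endpoints of the path.

Let $P$ be the set of Stage~2, with $\eps$ again a small parameter, and let $n=|P|$ and $Q=\{q_1,\dots,q_W\}$. Let $P'$ be obtained by adding the points $q_j=q+(j\delta,j^2\delta^2)$ for $W<j\le W+6n$. From left to right, they form a block $R_1$ of $n$ red points, a block $B_1$ of $n$ blue points, a block $R_2$ of $2n$ red points, and a block $B_2$ of $2n$ blue points. Property \eqref{eq:hull} holds in $P'$ for the sequence
\[
f_1,\ f_2,\ Q,\ R_1,\ B_1,\ R_2,\ B_2 .
\]
A chord between two points of this sequence splits the boundary of the convex hull into two open arcs. The \emph{inner} arc is the one that runs along the sequence, and the other is the \emph{outer} arc.

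\begin{claim} \label{claim:arcs}
In a planar spanning path, each side of a chord contains an endpoint of the path. Hence, the chords of the path cannot cut off three pairwise disjoint open arcs of the hull boundary.
\end{claim}

\begin{proof}
Deleting the two vertices of the chord leaves at most two subpaths. Each of them contains an endpoint of the path and lies on one side of the chord, and both sides contain points. Three disjoint arcs would give three disjoint parts of the convex hull, each containing an endpoint.
\end{proof}

\begin{lemma} \label{lemma:path complete}
If $G$ has an A-trail, then $P'$ has a planar bichromatic spanning path.
\end{lemma}

\begin{proof}
Delete the edge $r_Wq_W$ from the cycle of Lemma~\ref{lemma:complete}. From $q_W$, continue alternately to the leftmost unused point of $R_1$ and the rightmost unused point of $B_1$. From $r_W$, continue alternately to the rightmost unused point of $B_2$ and the leftmost unused point of $R_2$.

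The new edges between the points $q_j$ are a hull edge and two separate nested families, so they do not cross. The new edge at $r_W$ is nearly vertical and has all the other points $q_j$ strictly on one side. With $o$ as the origin, all the new edges lie in the part of $U$ with $x\ge W\delta$. The retained edges of the cycle meet this part only in $r_W$ and $q_W$.
\end{proof}

\begin{lemma} \label{lemma:path sound}
If $P'$ has a planar bichromatic spanning path $H$, then $G$ has an A-trail.
\end{lemma}

\begin{proof}
Since $H$ has no cycle, it suffices, by Lemma~\ref{lemma:trails}, to verify the conditions of Lemma~\ref{lemma:forcing}. The color classes have equal size, so $H$ has one endpoint of each color. Notice also that the points of $P$ of any one color have at most $n$ edges in total.

\textbf{Condition (i).} The block $R_2$ has at least $4n-1$ edges, at most $3n$ of which go to $P\cup B_1$. Only one hull edge joins $R_2$ to $B_2$, so $H$ has a chord $e_2$ between these blocks.

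Suppose that $H$ has no chord between $R_1$ and $B_1$. Each of these blocks has at least $2n-1$ edges, at most $n$ of which go to $P$ and at most one to the other block. Hence, $H$ has a chord $e'$ between $B_1$ and $R_2$ and a chord $e''$ between $R_1$ and $B_2$. Since $H$ is planar, the inner arcs of $e'$ and $e_2$ and the outer arc of $e''$ are pairwise disjoint, contradicting Claim~\ref{claim:arcs}. So $H$ has a chord $e_1$ between $R_1$ and $B_1$. By Claim~\ref{claim:arcs} and \eqref{eq:hull}, the two endpoints of $H$ lie on the inner arcs of $e_1$ and $e_2$. Thus, every point of $P$ has degree two.

\textbf{Condition (ii).} Among the points $q_j$, there are $W$ more blue points than red points. So at least $2W-1=2C+5$ edges join them to red points of $P$. At most $2C+4$ of these edges end at $f_1$, $f_2$, or a shooter.

\textbf{Condition (iii).} Suppose that $H$ has an edge $f_1q_j$. This edge is a chord. We find an arc that is cut off by a chord and is disjoint from the inner arcs of $e_1$ and $e_2$, contradicting Claim~\ref{claim:arcs}.
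\begin{itemize}
\item If $q_j\in Q$, then take the inner arc of $f_1q_j$.
\item If $q_j\in B_2$, then take the outer arc of $f_1q_j$. It is disjoint from both inner arcs, since $f_1q_j$ does not cross $e_2$.
\item If $q_j\in B_1$, then, by \eqref{eq:hull}, the neighbors of $q_2$ belong to $\{f_1,f_2\}\cup R_1$. The hull vertices next to $q_2$ are blue, so every edge at $q_2$ is a chord. Since such an edge does not cross $e_1$, we can take its inner arc. \qedhere
\end{itemize}
\end{proof}

The proof of Lemma~\ref{lemma:polynomial} applies to $P'$ without change. Together with Lemmas~\ref{lemma:path complete} and~\ref{lemma:path sound}, it gives the following.

\begin{theorem} \label{thm:path}
It is NP-complete to decide whether a set of equally many red and blue points in general position has a planar bichromatic spanning path.
\end{theorem}

\begin{corollary}
For equally many red and blue points in general position, the following hold.
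\begin{enumerate}
\item It is NP-hard to compute a planar bichromatic spanning tree of minimum maximum degree, a planar bichromatic path with the most vertices, or a bichromatic spanning cycle with the fewest crossings.
\item Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm computes a planar bichromatic spanning path or cycle whose bottleneck, or total length, is within any finite factor of the optimum, even if the factor may depend on the input.
\end{enumerate}
\end{corollary}

\begin{proof}
An optimal solution to any of the problems in the first statement answers the question of Theorem~\ref{thm:path} or of Theorem~\ref{thm:cycle}. For the second statement, an approximation algorithm returns a feasible solution whenever one exists. Running it within its time bound and checking its output would decide the same questions.
\end{proof}

\end{document}
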